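\documentclass{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{microtype}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The exact reach of the slice rank method for progressions in $\Z_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial method bounds the size of a progression-free set by the rank of a tensor supported on progressions. The field, the coefficients and the support of this tensor may be chosen freely. We determine the best exponential rate that slice rank can give over all such choices. For $3$-term progressions in $\Z_p^n$ it is the Ellenberg--Gijswijt rate, and no other notion of tensor rank does better. For longer progressions the slice rank is always $p^n$. We also characterise the affine configurations for which some tensor gives a saving.
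\end{abstract}

\section*{Introduction}
Call a subset of $\Z_p^n$ \emph{$k$-progression-free} if it does not contain $x,x+d,\ldots,x+(k-1)d$ for any $d\neq0$. Following the work of Croot, Lev and Pach \cite{CLP}, Gijswijt \cite{Gijswijt} and Ellenberg proved that $3$-progression-free sets are exponentially small. Their joint paper \cite{EG} gives the bound $3\theta_p^n$, where
$$
\theta_p:=\min_{0<t\leq1}\frac{1+t+\cdots+t^{p-1}}{t^{(p-1)/3}}<p .
$$
Two questions have been open since then. Can the base $\theta_p$ be lowered? Is there an exponential saving for $4\leq k\leq p$?

In Tao's version of the argument \cite{Tao}, one takes a function $T$ on $(\Z_p^n)^k$ that vanishes outside the progressions and is nonzero on the constant ones. On a progression-free set $A$ this function is diagonal, so $|A|$ is at most the slice rank of $T$. The original proof uses the indicator function of all progressions. But $T$ may take its values in any field, its values need not be equal, and it may vanish on as many nonconstant progressions as we like.

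This freedom can be decisive. Conlon, Fox and Pham \cite{CFP} used it for progressions with restricted differences. Buci\'c, He and Lee \cite{BHL} used it to prove the Erd\H{o}s--Szemer\'edi sunflower conjecture, by passing to a subfamily of the sunflowers and choosing the coefficients by interpolation. For $3$-sunflowers in $\{1,\ldots,D\}^n$, their tensor also lowers the base of Naslund and Sawin \cite{NS} from $O(D^{2/3})$ to $O(D^{1/2})$. It is natural to hope for a similar advance on the two questions above.

We show that slice rank permits no such advance. For $k=3$, every admissible $T$ restricts to a diagonal tensor of size $\theta_p^ne^{-O(\sqrt n)}$. For $k\geq4$, every admissible $T$ has slice rank exactly $p^n$. Both conclusions have versions in which the entries of $T$ are themselves tensors. Finally, for an arbitrary affine configuration, some tensor gives a saving if and only if the configuration cannot be divided into two parts with the same affine hull.

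\begin{remark}
The closest earlier results concern tensors that are nonzero on \emph{every} progression. For $k=3$ these are handled by the tricoloured sum-free sets of Kleinberg, Sawin and Speyer \cite{KSS}, which we use below. For $k\geq4$, Karingula and Lovett \cite{KL} proved that they have maximal slice rank over every field. They proved the same for sunflowers, where a smaller support then succeeded in \cite{BHL}. What is new here is that the support is arbitrary. Induced matchings were used as an obstruction to tensor methods in \cite{CFTZ}. Tensor-valued entries play the role that matrix-valued entries play in the fractional Haemers bound \cite{BC}.
\end{remark}

\begin{remark}
We do not answer either of the two open questions, and we prove no new bound on the size of progression-free sets. Our results determine what one method can achieve. For $k\geq4$ they do not exclude the partition rank of \cite{Naslund}. For that rank, Proposition~\ref{matching} shows only that an exponential saving would also hold for the multicoloured problem.
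\end{remark}

\section*{Main theorem}
We fix an odd prime $p$ and an integer $3\leq k\leq p$, and write $G:=\Z_p^n$ and $N:=p^n$. The field $\F$ is arbitrary. A \emph{tensor} is a $k$-linear form $T$ on a product $V_1\times\cdots\times V_k$ of finite-dimensional spaces over $\F$. A \emph{restriction} of $T$ is obtained by composing each argument with a linear map. The \emph{slice rank} $\sr(T)$ is the least value of $\sum_j\codim U_j$ over all subspaces $U_j\leq V_j$ such that $T$ vanishes on $U_1\times\cdots\times U_k$; see \cite{ST}. A diagonal tensor with $m$ nonzero entries has slice rank $m$ \cite{Tao}.

A \emph{rank function} $\rho$ assigns a nonnegative real number to each tensor, does not increase under restriction, and satisfies
$$
\rho(T+T')\leq\rho(T)+\rho(T'),\qquad \rho(T\oplus T')=\rho(T)+\rho(T').
$$
Slice rank is a rank function, the last property being a theorem of Gowers \cite{Gowers}. So are geometric rank \cite{KMZ} and, over a finite field, analytic rank \cite{Lovett}.

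We regard a subset of $X_1\times\cdots\times X_k$ as a hypergraph in which the edge $e=(x_1,\ldots,x_k)$ has the vertices $(j,x_j)$. An \emph{induced matching} is a set of pairwise disjoint edges whose vertices contain no further edge. We call $T$ a \emph{block tensor} if decompositions $V_j=\bigoplus_{x\in X_j}V_{j,x}$ are given. The block $T_e$ is the restriction of $T$ to $V_{1,x_1}\times\cdots\times V_{k,x_k}$, and the \emph{support} of $T$ is $\{e: T_e\neq0\}$. If the support lies in a hypergraph with an induced matching $M$, then $T$ restricts to $\bigoplus_{e\in M}T_e$. When all the $X_j$ are equal, we abbreviate $T_{(x,\ldots,x)}$ to $T_x$. We call $T$ \emph{scalar} if every $V_{j,x}$ is $\F$. A scalar tensor is simply a function on $X_1\times\cdots\times X_k$.

Let $P_n\leq G^k$ be the group of all progressions $(x,x+d,\ldots,x+(k-1)d)$, including the constant ones. It has $N^2$ edges, and each vertex has degree $N$. A \emph{test} is a block tensor with $X_1=\cdots=X_k=G$ and support in $P_n$. For example, given a map $\Omega\to G$, a function on $\Omega^k$ that is supported on preimages of progressions is a test. So the definition includes arguments that first move the problem to another ground set. The bound that a test gives is the following.

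\begin{lemma}\label{bound}
Let $T$ be a test, $\rho$ a rank function and $A\subseteq G$ a $k$-progression-free set. Then
$$
\frac{|A|}{N}\sum_{x\in G}\rho(T_x)\leq\rho(T).
$$
\end{lemma}
\begin{proof}
For each $a\in G$, the constant progressions in $A+a$ form an induced matching of $P_n$. Hence $\sum_{x\in A+a}\rho(T_x)\leq\rho(T)$. Now average over $a$.
\end{proof}

Our task is therefore to bound $\rho(T)/\sum_x\rho(T_x)$ from below. Let $\mu_i$ be the largest size of an induced matching in $P_i$, that is, of a multicoloured progression-free set in $\Z_p^i$. Put
$$
\delta_n:=\min_{1\leq i\leq n}\mu_i/p^i .
$$
Translating an induced matching by an element of $P_i$ gives another induced matching. We quote two results.

\begin{theorem}[Kleinberg--Sawin--Speyer \cite{KSS}, Norin \cite{Norin}, Pebody \cite{Pebody}]\label{kss}
There is a constant $C_0=C_0(p)$ with the following property. For every $i\geq1$ there are $m\geq\theta_p^ie^{-C_0\sqrt i}$ triples $(a_r,b_r,c_r)$ of elements of $\Z_p^i$ such that $a_r+b_s+c_t=0$ if and only if $r=s=t$.
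\end{theorem}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{hoeffding}
Let $Y$ be a sum of $t$ independent random variables with values in $[0,b]$, and let $\epsilon>0$. Then each of the events $Y\geq E[Y]+\epsilon bt$ and $Y\leq E[Y]-\epsilon bt$ has probability at most $e^{-2\epsilon^2t}$.
\end{theorem}

For $k=3$, the triples $(a_r,-b_r/2,c_r)$ from Theorem~\ref{kss} form an induced matching of $P_i$. Since $\theta_p<p$, this gives
\begin{equation}\label{delta}
\delta_n\geq(\theta_p/p)^ne^{-C_0\sqrt n}\qquad(k=3).
\end{equation}

A test may vanish on all the edges of a given induced matching, so (\ref{delta}) does not apply to it directly. We apply it instead in quotients of $G$ of every dimension.

\begin{proposition}\label{telescope}
For every test $T$ and every rank function $\rho$,
$$
\sum_{x\in G}\rho(T_x)\leq\Bigl(1+\frac{pn}{\delta_n}\Bigr)\rho(T).
$$
\end{proposition}
\begin{proof}
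For $D\subseteq G$, let $T[D]$ be obtained from $T$ by setting to zero all blocks whose common difference is not in $D$. Thus $T[G]=T$ and $T[\{0\}]=\bigoplus_xT_x$.

Let $H\leq G$ be a subspace of codimension $i\geq1$, and identify $G/H$ with $\Z_p^i$. If we group the spaces $V_{j,x}$ by cosets of $H$, then $T$ becomes a block tensor with support in $P_i$. Denote its blocks by $\overline T_e$ for $e\in P_i$. Let $M\subseteq P_i$ be an induced matching of size $\mu_i$. For every $e_0\in P_i$ we have $\sum_{e\in M+e_0}\rho(\overline T_e)\leq\rho(T)$. Averaging over $e_0$ gives
$$
\sum_{e\in P_i}\rho(\overline T_e)\leq\frac{p^{2i}}{\mu_i}\,\rho(T)\leq\frac{p^i}{\delta_n}\,\rho(T).
$$
For a coset $D$ of $H$, the edges of $P_i$ with common difference $D$ are pairwise disjoint, and $T[D]$ is the direct sum of their blocks. So the sum on the left equals $\sum_{D\in G/H}\rho(T[D])$.

There are $(p^i-1)/(p-1)$ subspaces $H'\supset H$ with $\dim H'=\dim H+1$. Each nonzero coset of $H$ lies in exactly one of them. We can therefore choose $H'$ with
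$$
\sum_{D\subseteq H'\setminus H}\rho(T[D])\leq\frac{p-1}{p^i-1}\cdot\frac{p^i}{\delta_n}\,\rho(T)\leq\frac{p}{\delta_n}\,\rho(T),
$$
where $D$ runs over cosets of $H$. Now $T[H]=T[H']-\sum_{D\subseteq H'\setminus H}T[D]$, and a change of sign does not affect $\rho$. Hence
$$
\rho(T[H])\leq\rho(T[H'])+\frac{p}{\delta_n}\,\rho(T).
$$
Starting from $H=\{0\}$, we reach $G$ after $n$ such steps.
\end{proof}

For scalar tests, no assumption on the notion of rank is needed, because the support itself contains a large induced matching.

\begin{proposition}\label{matching}
Let $S\subseteq P_n$ contain all constant progressions, and put $L:=\lfloor\log_2N\rfloor+1$. Then $S$ has an induced matching of size at least $\delta_nN/(8k^2pL)$.
\end{proposition}
\begin{proof}
We first pass to an induced subhypergraph whose average degree is close to its maximum degree. Put $S_0:=S$. Suppose that $t<L$ and that $S_t$ has maximum degree at most $N/2^t$. If at least $N/L$ vertices have degree greater than $N/2^{t+1}$ in $S_t$, we stop. Otherwise we delete these vertices and their edges, and call the result $S_{t+1}$.

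The process stops at some $t<L$. If it did not, then $S_L$ would have maximum degree less than $1$, and so would have no edges. But fewer than $N$ vertices would have been deleted, so one of the $N$ disjoint constant progressions would remain. With $\Delta:=N/2^t\geq1$, the hypergraph $S_t$ has maximum degree at most $\Delta$, and
$$
|S_t|\geq\frac{N\Delta}{2kL}.
$$

Let $i$ be the least positive integer with $p^i\geq2k\Delta$, unless that integer exceeds $n$, in which case let $i:=n$. In both cases $p^i\leq2kp\Delta$. Choose a linear surjection $\pi:G\to\Z_p^i$ uniformly at random, and apply it to progressions term by term. Independently, let $M$ be a uniformly random translate of a fixed induced matching of size $\mu_i$ in $P_i$.

Call $e\in S_t$ \emph{crowded} if $\pi(e)=\pi(e')$ for some other edge $e'\in S_t$ that meets $e$. At most $k\Delta$ edges $e'$ meet $e$, and each has a different common difference from $e$. A fixed nonzero vector lies in $\ker\pi$ with probability at most $p^{-i}$, and with probability $0$ if $i=n$. So $e$ is crowded with probability at most $1/2$. For every fixed $\pi$, the probability that $\pi(e)\in M$ is $\mu_i/p^{2i}$. Consequently there is an outcome for which the set $M'$ of uncrowded edges $e\in S_t$ with $\pi(e)\in M$ satisfies
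$$
|M'|\geq\frac{|S_t|\,\mu_i}{2p^{2i}}\geq\frac{N\Delta}{2kL}\cdot\frac{\delta_n}{2p^i}\geq\frac{\delta_nN}{8k^2pL}.
$$

It remains to check that $M'$ is an induced matching of $S$. Let $e'\in S$ be an edge all of whose vertices are covered by $M'$. None of these vertices was deleted, so $e'\in S_t$. Since $M$ is induced, $\pi(e')\in M$. If $e'$ meets $e\in M'$, then $\pi(e')$ meets $\pi(e)$, and so $\pi(e')=\pi(e)$. As $e$ is not crowded, $e'=e$. Thus the edges of $M'$ are pairwise disjoint, and their vertices contain no other edge.
\end{proof}

We turn to longer progressions. A hypergraph $S\subseteq X_1\times\cdots\times X_k$ is \emph{two-sided} if $\{1,\ldots,k\}$ has a partition into nonempty sets $I$ and $J$ such that an edge of $S$ is determined by its coordinates in $I$, and also by its coordinates in $J$. Fix such a partition. For subspaces $U_j\leq V_j$, write $U_I:=\bigotimes_{j\in I}U_j$, and define $U_J$ in the same way. Let $R(T)$ be the rank of $T$ as a bilinear form on $V_I\times V_J$. A subspace of $V_j$ is \emph{graded} if it is the sum of its intersections with the spaces $V_{j,x}$. The next proof uses leading terms, as do the lower bounds in \cite{ST}.

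\begin{lemma}\label{halving}
Let $T$ be a block tensor with two-sided support. There are graded subspaces $W_j\leq V_j$ with $\sum_j\codim W_j=\sr(T)$ such that the restriction $T'$ of $T$ to $W_1\times\cdots\times W_k$ satisfies $R(T')\leq R(T)/2$.
\end{lemma}
\begin{proof}
Choose subspaces $U_j$ with $\sum_j\codim U_j=\sr(T)$ on whose product $T$ vanishes. Let $\alpha:V_I\to V_J^*$ and $\beta:V_J\to V_I^*$ be the linear maps given by $T$. The spaces $V_I/\ker\alpha$ and $V_J/\ker\beta$ have dimension $R(T)$, and $T$ pairs them nondegenerately. The images of $U_I$ and $U_J$ in these spaces are orthogonal. Therefore
\begin{equation}\label{orthogonal}
\dim\alpha(U_I)+\dim\beta(U_J)\leq R(T).
\end{equation}

Order each $X_j$. Let $W_{j,x}\leq V_{j,x}$ consist of the $x$-components of those $u\in U_j$ whose components before $x$ vanish, and put $W_j:=\bigoplus_xW_{j,x}$. The spaces $W_{j,x}$ are the successive quotients of a filtration of $U_j$, so $\dim W_j=\dim U_j$. We claim that
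\begin{equation}\label{initial}
\dim\alpha(W_I)\leq\dim\alpha(U_I).
\end{equation}

Order $\prod_{j\in I}X_j$ lexicographically. For $y$ in this set, put $V_y:=\bigotimes_{j\in I}V_{j,y_j}$ and $W_y:=\bigotimes_{j\in I}W_{j,y_j}$. Every $w\in W_y$ has a lift $\widetilde w\in U_I$ whose $y$-component is $w$ and whose components before $y$ vanish. For a pure tensor we obtain one by lifting each factor, and the general case follows by linearity.

The support contains at most one edge $(y,z)$ with $I$-part $y$. If there is none, then $\alpha(V_y)=0$. If there is one, then $\alpha(V_y)$ lies in the summand of $V_J^*$ indexed by $z$. Different values of $y$ give different values of $z$. So the sum of the spaces $\alpha(V_y)$ is direct, and $\alpha(v)=0$ holds only if $\alpha$ kills every component of $v$.

For each $y$, choose vectors $w_{y,l}\in W_y$ whose images form a basis of $\alpha(W_y)$. Consider a nontrivial linear combination $v$ of their lifts, and let $y$ be the first index that occurs in it. The $y$-component of $v$ is a nontrivial combination of the $w_{y,l}$, and $\alpha$ does not kill it. Hence $\alpha(v)\neq0$. So the images of all the lifts are linearly independent, which proves (\ref{initial}).

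The same argument gives $\dim\beta(W_J)\leq\dim\beta(U_J)$. Since $R(T')$ is at most each of $\dim\alpha(W_I)$ and $\dim\beta(W_J)$, the lemma follows from (\ref{orthogonal}).
\end{proof}

The following is a form of an observation from \cite{Blasiak}. We include the proof.

\begin{lemma}\label{power}
Suppose that $\dim V_j=m$ for all $j$ and that $\sr(T)<m$. Then there is $\epsilon>0$ such that $\sr(T^{\otimes t})\leq km^te^{-2\epsilon^2t}$ for all $t\geq1$.
\end{lemma}
\begin{proof}
Let $T$ vanish on $U_1\times\cdots\times U_k$, where $r_j:=\codim U_j$ satisfies $\sum_jr_j<m$. Define $\epsilon>0$ by $\sum_j(r_j/m+\epsilon)=1$. Extend a basis of $U_j$ to a basis of $V_j$, and call the $r_j$ added vectors \emph{marked}. Every nonzero coefficient of $T$ involves a marked vector. So for every nonzero coefficient of $T^{\otimes t}$ there is a $j$ such that its basis vector in $V_j^{\otimes t}$ has at least $(r_j/m+\epsilon)t$ marked factors. By Theorem~\ref{hoeffding}, each $V_j^{\otimes t}$ has at most $m^te^{-2\epsilon^2t}$ such basis vectors. The tensor $T^{\otimes t}$ vanishes on the product of the spans of the remaining ones.
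\end{proof}

\begin{proposition}\label{twosided}
Let $T\neq0$ be a block tensor with $X_1=\cdots=X_k=X$ and two-sided support. Then
$$
\sum_{x\in X}\sr(T_x)\leq\bigl(1+\log_2R(T)\bigr)\sr(T).
$$
If every $T_x$ is diagonal, then $\sum_{x\in X}\sr(T_x)\leq\sr(T)$.
\end{proposition}
\begin{proof}
A restriction of $T$ to graded subspaces is again a block tensor with two-sided support, and its slice rank is at most $\sr(T)$. So we can apply Lemma~\ref{halving} repeatedly. After $\lfloor\log_2R(T)\rfloor+1$ steps we have graded subspaces $W_j=\bigoplus_xW_{j,x}$ on whose product $T$ vanishes, and their codimensions sum to at most $(1+\log_2R(T))\sr(T)$. The block $T_x$ vanishes on $W_{1,x}\times\cdots\times W_{k,x}$. Hence $\sr(T_x)\leq\sum_j\dim(V_{j,x}/W_{j,x})$. Summing over $x$ proves the first inequality.

Now let every $T_x$ be diagonal, and put $m:=\sum_x\sr(T_x)$. We may assume that $m>0$. After discarding the basis vectors that lie on no nonzero entry of any $T_x$, we may also assume that $\dim V_j=m$ for all $j$. The power $T^{\otimes t}$ is a block tensor over $X^t$ with two-sided support, and $R(T^{\otimes t})=R(T)^t$. Its blocks on constant edges are diagonal, with $m^t$ nonzero entries in total. The first inequality therefore gives
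$$
m^t\leq\bigl(1+t\log_2R(T)\bigr)\sr(T^{\otimes t}).
$$
If $\sr(T)<m$, this contradicts Lemma~\ref{power} for large $t$.
\end{proof}

\begin{theorem}[Main theorem]\label{main}
There is a constant $C=C(p)$ such that the following holds for every $n\geq1$ and every nonzero test $T$ over any field.
\begin{itemize}
\item[(a)] Let $k=3$. Every rank function $\rho$ satisfies
$$
\rho(T)\geq(\theta_p/p)^ne^{-C\sqrt n}\sum_{x\in G}\rho(T_x).
$$
If $T$ is scalar and all $T_x$ are nonzero, then $T$ restricts to a diagonal tensor with at least $\theta_p^ne^{-C\sqrt n}$ nonzero entries.
\item[(b)] Let $k\geq4$. Then
$$
\sr(T)\geq\frac{\sum_{x\in G}\sr(T_x)}{1+\log_2(\dim V_1\cdot\dim V_2)},
$$
and the denominator can be omitted if all $T_x$ are diagonal. In particular, if $T$ is scalar and all $T_x$ are nonzero, then $\sr(T)=p^n$.
\end{itemize}
\end{theorem}
\begin{proof}
The first claim of (a) follows from Proposition~\ref{telescope} and (\ref{delta}). For the second, apply Proposition~\ref{matching} to the support of $T$, and restrict $T$ to the vertices of the induced matching. In both cases the factor that is linear in $n$ is absorbed by taking $C$ large enough.

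For (b), note that a progression is determined by its first two terms, and also by its third and fourth terms. So $P_n$ is two-sided with $I=\{1,2\}$, and $R(T)\leq\dim V_1\cdot\dim V_2$. Now apply Proposition~\ref{twosided}.
\end{proof}

The proof of (b) works for progressions of any length $k\geq4$ in any finite abelian group. It also settles the corresponding question for all affine configurations. From here on $k\geq2$ is arbitrary. Let $Z=(z_1,\ldots,z_k)$ be points of an affine space over $GF(q)$. Let $S_n(Z)$ be the set of tuples $(\phi(z_1),\ldots,\phi(z_k))$, where $\phi$ runs over all affine maps into $GF(q)^n$. We say that $Z$ \emph{splits} if its indices can be partitioned into two sets whose points have the same affine hull.

\begin{theorem}\label{dichotomy}
If $Z$ splits, then every scalar tensor over any field that is supported in $S_n(Z)$ and is nonzero on all constant tuples has slice rank $q^n$. If $Z$ does not split, then the indicator function of $S_n(Z)$ has slice rank at most $kq^ne^{-n/(2k^2)}$ over $GF(q)$.
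\end{theorem}
\begin{proof}
If $Z$ splits, then $S_n(Z)$ is two-sided, and Proposition~\ref{twosided} applies.

Suppose that $Z$ does not split. For a set $B$ of indices, let $\rk B$ be the largest number of affinely independent points among the $z_j$ with $j\in B$. Put $r:=\rk\{1,\ldots,k\}$. By Edmonds' base packing theorem \cite{Edmonds}, there are two disjoint affine bases if and only if $k-|B|\geq2(r-\rk B)$ for all $B$. So there is a set $B$ for which $k':=k-|B|$ satisfies $k'<2(r-\rk B)$. In particular $k'\geq1$.

Choose an affine basis of $B$, and extend it to an affine basis $E$ of all the points. The set $S_n(Z)$ is defined by one equation $x_l=\sum_{j\in E}c_{lj}x_j$ for each $l\notin E$. Its indicator function is
$$
\prod_{l\notin E}\ \prod_{i=1}^n\Bigl(1-\bigl(x_{l,i}-\textstyle\sum_{j\in E}c_{lj}x_{j,i}\bigr)^{q-1}\Bigr).
$$
The equations with $l\in B$ involve only vectors indexed by $B$. The number of other equations is $k'-(r-\rk B)\leq(k'-1)/2$. So every monomial has total degree at most $(q-1)n(k'-1)/2$ in the $k'$ vectors outside $B$. In one of these vectors it therefore has degree at most $(q-1)n\bigl(\frac12-\frac1{2k}\bigr)$. This remains true after all exponents are reduced below $q$.

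By Theorem~\ref{hoeffding}, at most $q^ne^{-n/(2k^2)}$ reduced monomials in $n$ variables have such a small degree. Let $U_j$ consist of the functions $f$ on $GF(q)^n$ with $\sum_xf(x)x^a=0$ for all these monomials $x^a$. The tensor vanishes on $U_1\times\cdots\times U_k$, and the bound follows.
\end{proof}

The second half of Theorem~\ref{dichotomy} is the usual degree count, so the content lies in the first half. For example, six points in a plane with no three on a line split, and no tensor gives a slice rank saving for them.

Theorem~\ref{dichotomy} also explains a hypothesis of Gijswijt \cite{Tame}, who proved exponential bounds for \emph{tame} configurations. In our notation, these are the ones with $|B|<2\rk B$ for every nonempty $B$. A subconfiguration that splits violates this inequality. Conversely, a minimal nonempty $B$ with $|B|\geq2\rk B$ satisfies the base packing condition, and so it splits. Hence a configuration is tame exactly when slice rank gives a saving for each of its subconfigurations with at least two points.

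For $p=k=3$, progression-free sets are affine caps, and $\theta_3=2.7551\ldots$. The indicator function of $x+y+z=0$ has slice rank at most $3\theta_3^n$ over $GF(3)$ \cite{EG,Tao}. By Theorem~\ref{main}, it cannot be improved by more than a subexponential factor.

\begin{corollary}
Consider all functions $T$ from $(\Z_3^n)^3$ to any field such that $T(x,y,z)=0$ whenever $x+y+z\neq0$, and $T(x,x,x)\neq0$ for all $x$. The least slice rank of such a function lies between $\theta_3^ne^{-O(\sqrt n)}$ and $3\theta_3^n$. The lower bound holds for every tensor parameter that does not increase under restriction and is at least $m$ on diagonal tensors with $m$ nonzero entries.
\end{corollary}

\end{document}
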